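\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sparse barriers: the sharp condition]{Sparse potential barriers: the sharp condition on the radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger operator in dimension $d\ge2$ whose potential lives on concentric layers of unit width and has square summable heights. The a.c. spectrum survives for all such potentials if and only if the radii form a finite union of lacunary sequences. For any other radii it is generically empty. In the lacunary case we also obtain WKB asymptotics and show that Simon's $L^2$ condition suffices.
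\end{abstract}
\vspace{1cm}

Let
\[
H=H_V=-\Delta+V,\qquad x\in\R^d,\quad d\ge2,
\]
with a real bounded potential. Our subject is the a.c. spectrum of $H$ when $V$ decays slowly. This field was long guided by a problem of Simon \cite{simon}.

{\bf Conjecture.} The a.c. spectrum has infinite multiplicity at almost every positive energy as soon as
\begin{equation}\label{l2}
\int_{\R^d}\frac{V^2(x)}{1+|x|^{d-1}}\,dx<\infty .
\end{equation}

Deift and Killip \cite{dk} proved that the corresponding condition preserves the a.c. spectrum in dimension one. In higher dimension there are positive results for oscillating potentials \cite{den04}, for potentials with small angular gradient \cite{perelman}, and for other classes described in \cite{survey}. On the Cayley tree it is enough that $V$ be square summable along a set of paths of positive probability \cite{tree}. The conjecture itself is false. For every $d\ge2$, Becker and Yang \cite{by} recently constructed a potential that satisfies \eqref{l2} and has pure point spectrum. Their basic block is a weak lens, about as thick as its radius, followed by stronger reflectors.

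We work with thin barriers. Fix radii $R_1\ge2$, $R_{n+1}\ge R_n+1$, and let $\Sigma_n=\{R_n<|x|<R_n+1\}$. A \emph{barrier potential} is a real bounded $V$ that vanishes outside $\bigcup\Sigma_n$. It is \emph{finite} if its support is bounded. We put $v_n=\|V\|_{L^\infty(\Sigma_n)}$ and write $V_n$ for the part of $V$ on the first $n$ layers. The barrier potentials with
\[
\|V\|_\B=\Bigl(\sum_n v_n^2\Bigr)^{1/2}<\infty
\]
form a Banach space $\B$, and all of them satisfy \eqref{l2}. The model comes from the following half-line result.

\begin{theorem}[Kiselev, Last, Simon \cite{kls}]
Let $d=1$, $R_{n+1}/R_n\to\infty$, $v_n\to0$, and $V=\sum v_n\phi(x-R_n)$ with a fixed nonzero bump $\phi\ge0$. The positive spectrum is purely a.c. if $\sum v_n^2<\infty$, and purely singular continuous otherwise.
\end{theorem}

Radial examples therefore show that the $\ell^2$ condition cannot be weakened for $d\ge2$ either. Denisov \cite{sparse} proved that it preserves the a.c. spectrum when $d=3$ and the radii grow like a tower, $R_{n+1}>e^{\alpha R_n}$ with $\alpha>1$. He also found a WKB formula for the outgoing amplitude, and he expected that the sparseness could be relaxed. We know of no later improvement. Here we determine exactly which radii are admissible. The condition is
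\begin{equation}\label{L}
\text{there is $N$ such that }R_{n+N}\ge2R_n\text{ for all }n.
\end{equation}
Equivalently, $\{R_n\}$ is a finite union of lacunary sequences.

We recall some standard facts about finite $V$ (see \cite{agmon,yafaev}). Let $\Sigma$ be the unit sphere, $\nu=(d-1)/2$, $r=|x|$, $\hat x=x/r$. Let $G_k(x)\sim c_d(k)r^{-\nu}e^{ikr}$ be the outgoing Green function of $-\Delta-k^2$. Take $\Re k>0$, $\Im k\ge0$ and a compactly supported $f\in L^2$. Then $u=(H-k^2)^{-1}f$, understood as a boundary value for real $k$, equals $G_k*(f-Vu)$, and
\begin{equation}\label{amp}
\begin{gathered}
u(r\theta)=r^{-\nu}e^{ikr}\bigl(A_V(f,k,\theta)+o(1)\bigr),\\
A_V(f,k,\theta)=c_d(k)\int e^{-ik\theta\cdot x}(f-Vu)\,dx .
\end{gathered}
\end{equation}
The function $k\mapsto Vu\in L^2$ is analytic and continues across $(0,\infty)$. The spectral measure of $f$ on $(0,\infty)$, written in the variable $k=\sqrt E$, is
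\begin{equation}\label{density}
d\mu_V=\frac{2k}{\pi}\Im (u,f)\,dk=\frac{2k^2}{\pi}\|A_V(f,k,\cdot)\|^2_{L^2(\Sigma)}\,dk .
\end{equation}
For real $k$ the map $f\mapsto A_V\in L^2(\Sigma)$ extends continuously to the space $(1+r)^{-1}L^2$, and the outgoing solution is unique. We write $A^0$ for the amplitude with $V=0$.

Our main result is a dichotomy.

\begin{theorem}\label{main}
Let $d\ge2$.

{\rm(a)} If \eqref{L} holds, then for every $V\in\B$ we have $\sigma_{ac}(H)=[0,\infty)$, with infinite multiplicity almost everywhere.

{\rm(b)} If \eqref{L} fails, then $\sigma_{ac}(H)=\emptyset$ for all $V$ in a dense $G_\delta$ subset of $\B$.
\end{theorem}

Thus radii growing like $1.01^n$ are admissible, and radii growing like $e^{n/\log n}$ are not. Part (a) follows from a stronger theorem, in which the heights need not tend to zero. Define
\[
S(\theta)=\int\frac{|V(x)|^2\,dx}{|x|^{\nu}(1+|x|-\theta\cdot x)^d},\qquad
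WKB_n(k,\theta)=\exp\Bigl[-\int G_k(x)e^{-ik\theta\cdot x}V_n(x)\,dx\Bigr].
\]
For $d=3$ the second expression is Denisov's factor. Since $\int_\Sigma(1+r-r\theta\cdot\hat x)^{-d}d\theta\le Cr^{-\nu}$, we have
\[
\sup_\theta S(\theta)\le C\|V\|_\B^2,\qquad
\int_\Sigma S(\theta)\,d\theta\le C\int V^2|x|^{1-d}dx .
\]

\begin{theorem}\label{wkb}
Let $d\ge2$, assume \eqref{L}, and let $V$ be a barrier potential with $|V|\le M$. Let $f\in L^2$ be supported in the unit ball, and write
\[
A_{V_n}(f,k,\theta)=WKB_n(k,\theta)\,\tilde A_n(f,k,\theta).
\]
For $0<a<b$ there are $C,p$, depending only on $d,N,M,a,b$, such that
\begin{equation}\label{asymp}
|\tilde A_n(f,k,\theta)-A^0(f,k,\theta)|\le C\epsilon^{-p}\sqrt{S(\theta)}\,\exp\bigl(C\epsilon^{-p}S(\theta)\bigr)\|f\|_2
\end{equation}
for all $n$, $\theta$ and $k=\tau+i\epsilon$ with $a\le\tau\le b$, $0<\epsilon\le1$. If $V\in\B$, then for each such $k$ the sequence $\tilde A_n$ converges uniformly in $\theta$.

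If $S(\theta)<\infty$ on a set of positive measure, in particular if \eqref{l2} holds, then the a.c. spectrum of $H$ has infinite multiplicity at almost every positive energy.
\end{theorem}

So Simon's conjecture is true for bounded potentials on lacunary layers, and, as on the tree, a set of good directions of positive measure is enough.

\begin{proof}[Proof of Theorem \ref{wkb} and of Theorem \ref{main}{\rm(a)}]
As in \cite{sparse}, we add the layers one at a time at complex $k$ and then use subharmonicity. Unlike \cite{sparse}, we follow a plane wave from the outermost layer inward, in norms attached to the direction $\theta$.

Fix $k$ and $\theta$. We write $X\lesssim Y$ for $X\le C\epsilon^{-p}Y$, where $C,p$ depend only on $d,N,M,a,b$ and may change from line to line. Put
\begin{gather*}
\ell(x)=|x|-\theta\cdot x=\tfrac12|x||\hat x-\theta|^2,\qquad K(x)=G_k(x)e^{-ik\theta\cdot x},\\
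\K F(x)=\int K(y-x)F(y)\,dy .
\end{gather*}
For any potential bounded by $M$, the operators $(H-k^2)^{-1}$ and $\nabla(H-k^2)^{-1}$ have norms at most $C/\epsilon$. Also $e^{-s\theta\cdot x}He^{s\theta\cdot x}=H-2s\theta\cdot\nabla-s^2$. A Neumann series then gives a constant $\gamma\in(0,1/2]$ for which the Combes--Thomas bound \cite{ct} holds:
\begin{equation}\label{CT}
\|e^{-\gamma\epsilon\theta\cdot x}(H-k^2)^{-1}e^{\gamma\epsilon\theta\cdot x}\|\le C/\epsilon .
\end{equation}
Choose $\eta>0$ with $\bigl(\frac{1+\eta}{1-\eta}\bigr)^N=2$, so that $\eta\le1/3$. Set
\begin{gather*}
\alpha=(1-\gamma)\epsilon,\qquad\beta=\gamma\eta\epsilon/16,\qquad q=2^{-1/(4N)},\\
\|F\|_n=R_n^{-\nu/2}\|e^{\alpha(\theta\cdot x-R_n)}F\|_2=R_n^{-\nu/2}\|e^{\alpha(|x|-R_n)}e^{-\alpha\ell}F\|_2 .
\end{gather*}
By \eqref{L}, and since $\nu\ge1/2$,
\begin{equation}\label{decay}
(R_n/R_i)^{1/4}\le2q^{i-n},\qquad\|F\|_i\le2q^{i-n}\|F\|_n\qquad(i\ge n).
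\end{equation}

\begin{lemma}\label{kernel}
Let $F\in L^2$ have compact support in $\{|y|\ge R_i\}$. Then

{\rm(i)} $|\K F(0)|\lesssim\|F\|_i$;

{\rm(ii)} $\|\one_{\Sigma_n}\K F\|_n\lesssim(R_i/R_n)^{\nu/2}\|F\|_i$ for $n<i$;

{\rm(iii)} $|\K F(x)-\K F(0)|\lesssim(|x|/R_i)^{1/2}e^{(\alpha-\beta)\ell(x)}\|F\|_i$ for $|x|\le(1-\eta)R_i$.
\end{lemma}

\begin{proof}
The kernel $K$ is integrable near zero. By the asymptotics of the Hankel function, $K=e^{ik\ell}\Gamma(r)$ with $|\Gamma|+r|\Gamma'|\le Cr^{-\nu}$ for $r\ge\eta$. The integral of $e^{-\beta\ell}$ over the sphere of radius $r$ is $\lesssim r^\nu$. So Cauchy--Schwarz gives
\begin{equation}\label{cs}
\int|y|^{-\nu}e^{-(\alpha+\beta)\ell(y)}|F(y)|\,dy\lesssim\|F\|_i .
\end{equation}
As $\alpha+\beta\le\epsilon$, this proves (i).

For $\xi=y-x$ put $\delta=\ell(\xi)+\ell(x)-\ell(y)=|\xi|+|x|-|y|\ge0$. Then
\begin{equation}\label{phase}
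\epsilon\ell(\xi)+\alpha\ell(x)-\alpha\ell(y)=\gamma\epsilon\ell(\xi)+\alpha\delta .
\end{equation}
Hence the kernel of $e^{-\alpha\ell}\K e^{\alpha\ell}$ is at most $C|\xi|^{-\nu}e^{-\alpha\delta}$ for $|\xi|\ge1$, while the part $|\xi|<1$ is a bounded operator on $L^2$. Let $|x|=r\le|y|=\rho$, $D=\rho-r$ and $t=\sqrt{r\rho}\,|\hat x-\hat y|$. Then $|\xi|^2=D^2+t^2$ and $\delta\ge t^2/(2D+t)$. By the Schur test, the kernel $|\xi|^{-\nu}e^{-\alpha\delta}$ acts between the $L^2$ spaces of these two spheres with norm at most
\[
C\int_0^\infty(D+t)^{-\nu}e^{-\alpha t^2/(2D+t)}t^{d-2}dt\le C\alpha^{-\nu},
\]
as one sees by splitting the integral at $t=D$. Integrating over $\rho\ge R_i$ and applying Cauchy--Schwarz with the weight $e^{\alpha(\rho-R_i)}$, we get (ii).

For (iii) take $|y|\ge R_i$ and $x'$ on the segment $[0,x]$. Let now $\xi=y-x'$ and $\delta=|\xi|+|x'|-|y|$. Then $|\xi|\ge\eta|y|\ge\eta|x'|$, and so
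\[
\delta\ge\frac{|\xi||x'||\hat\xi-\hat x|^2}{2(|\xi|+|x'|)}\ge\frac\eta4|x'||\hat\xi-\hat x|^2 .
\]
Since $\ell(x')\le|x'|(|\hat x-\hat\xi|^2+|\hat\xi-\theta|^2)$, it follows that
\[
\ell(y)\le\ell(x')+\ell(\xi)\le4\eta^{-1}(\delta+\ell(\xi)).
\]
Thus the right side of \eqref{phase}, with $x'$ in place of $x$, is at least $4\beta(\ell(x')+\ell(\xi))$. As $\ell(x')\le\ell(x)$,
\[
e^{-\epsilon\ell(\xi)}\le e^{-(\alpha+\beta)\ell(y)}e^{(\alpha-2\beta)\ell(x)}e^{-\beta\ell(\xi)} .
\]
Next, $\nabla\ell(\xi)=\hat\xi-\theta$ and $|x\cdot(\hat\xi-\theta)|\le|x||\hat x-\theta||\hat\xi-\theta|+|x|\ell(\xi)/|\xi|$. Therefore
\begin{align*}
|x\cdot\nabla K(\xi)|&\le C(|x|/R_i)^{1/2}(1+\ell(x))(1+\ell(\xi))|y|^{-\nu}e^{-\epsilon\ell(\xi)}\\
&\lesssim(|x|/R_i)^{1/2}e^{(\alpha-\beta)\ell(x)}|y|^{-\nu}e^{-(\alpha+\beta)\ell(y)} .
\end{align*}
Integrate along the segment and use \eqref{cs}.
\end{proof}

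The next lemma solves the recursion that we shall obtain.

\begin{lemma}\label{gronwall}
Let $z_n\in\mathbb C$, $t_n\ge0$, $z_L=1$, $t_L=0$. Suppose that for $1\le n\le L$ we have $|\kappa_n|\le\lambda_n$ and
\[
|z_{n-1}-(1-\kappa_n)z_n|\le\lambda_n^2|z_n|+\lambda_nt_n,\qquad
t_{n-1}\le\lambda_n|z_n|+(q+\lambda_n)t_n .
\]
Put $\kappa=\sum\kappa_n$ and $\sigma^2=\sum\lambda_n^2$. Then $|e^\kappa z_0-1|+|e^\kappa|t_0\le C\sigma e^{C\sigma^2}$, with $C$ depending only on $q<1$.
\end{lemma}

\begin{proof}
Let $Z_n=z_n\exp\sum_{i>n}\kappa_i$ and $T_n=t_n|\exp\sum_{i>n}\kappa_i|$. With $\lambda=\lambda_n$,
\[
|Z_{n-1}-Z_n|\le e^\lambda(2\lambda^2|Z_n|+\lambda T_n),\qquad
T_{n-1}\le e^\lambda(\lambda|Z_n|+(q+\lambda)T_n).
\]
The symmetric matrix
\[
\begin{pmatrix}1+2\lambda^2e^\lambda&\lambda e^\lambda\\ \lambda e^\lambda&(q+\lambda)e^\lambda\end{pmatrix}
\]
has norm $1+O(\lambda^2)$ as $\lambda\to0$, because $q<1$. So its norm is at most $e^{C\lambda^2}$ for all $\lambda\ge0$, and $|Z_n|+T_n\le2e^{C\sigma^2}$. Now the second inequality gives $T_{n-1}\le qT_n+C\lambda_ne^{C\sigma^2}$, whence $\|T\|_{\ell^2}\le C\sigma e^{C\sigma^2}$. Summing the first one, we get $|Z_0-1|\le C\sigma^2e^{C\sigma^2}\le C'\sigma e^{C'\sigma^2}$.
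\end{proof}

To prove \eqref{asymp} we may assume $V=V_L$ and estimate $\tilde A_L$. Put $U_n=V\one_{\Sigma_n}$, $V^{(n)}=\sum_{i\ge n}U_i$, and
\[
\mathcal R_n=e^{ik\theta\cdot x}(H_{V^{(n)}}-k^2)^{-1}e^{-ik\theta\cdot x},\qquad m_{n-1}=1-\mathcal R_nV^{(n)},\qquad m_L=1 .
\]
The resolvent kernel is symmetric, so \eqref{amp} becomes
\begin{equation}\label{recip}
A_V(f,k,\theta)=c_d(k)\int e^{-ik\theta\cdot x}f(x)m_0(x)\,dx .
\end{equation}
By the resolvent identity,
\[
m_{n-1}=m_n-\K F_n,\qquad F_n=g_n-V^{(n)}\mathcal R_ng_n,\qquad g_n=U_nm_n .
\]
The function $F_n$ is supported in $\{|x|\ge R_n\}$. Let $\varrho_n=\|g_n\|_n$. Estimate \eqref{CT} gives $\|\mathcal R_ng_n\|_n\lesssim\varrho_n$, so $\|F_n\|_n\lesssim\varrho_n$. We also introduce
\begin{gather*}
z_n=m_n(0),\qquad h_n=m_n-z_n=-\sum_{i>n}\bigl(\K F_i-\K F_i(0)\bigr),\qquad t_n=\sum_{i>n}q^{i-n}\varrho_i,\\
\kappa_n=\K U_n(0),\qquad w_n=R_n^{-\nu/2}\|e^{-\beta\ell}U_n\|_2,\qquad\bar w_n=\sum_{i\ge n}q^{i-n}w_i .
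\end{gather*}
Then $WKB_L=\exp(-\sum\kappa_n)$, $\bar w_n\lesssim1$, and $\sum\bar w_n^2\le C\sum w_n^2\lesssim S(\theta)$. By Cauchy--Schwarz, for any $h$,
\begin{equation}\label{origin}
|\K(U_nh)(0)|\le Cw_n\|\one_{\Sigma_n}h\|_n .
\end{equation}
In particular $|\kappa_n|\lesssim w_n$.

Link the indices $n$ and $n+1$ if $R_n+1>(1-\eta)R_{n+1}$, and call the maximal chains of linked indices \emph{clusters}. When $R_n\ge1/\eta$, a link forces $R_{n+1}<\frac{1+\eta}{1-\eta}R_n$. By \eqref{L} and the choice of $\eta$, a cluster has at most $N+1/\eta$ elements, and its radii are comparable.

In the sum defining $h_n$, apply Lemma \ref{kernel}(i),(ii) to the indices $i$ in the cluster of $n$, and Lemma \ref{kernel}(iii) to the others. With \eqref{decay} this gives
\[
\|\one_{\Sigma_n}h_n\|_n\lesssim t_n,\qquad
\varrho_n\lesssim w_n(|z_n|+t_n)+\sum_{i>n,\ i\text{ in the cluster of }n}\varrho_i .
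\]
For $i$ in the last sum we have $\bar w_i\le C\bar w_n$ and $t_i\le Ct_n$. Also $|z_i|\lesssim|z_n|+t_n$ by Lemma \ref{kernel}(i). Downward induction inside the cluster, which takes a bounded number of steps, yields
\[
\varrho_n\lesssim\bar w_n(|z_n|+t_n).
\]
Furthermore $t_{n-1}=q(\varrho_n+t_n)$, and
\[
z_{n-1}-(1-\kappa_n)z_n=-\K(U_nh_n)(0)+\sum_{i\ge n}\K(U_i\mathcal R_ng_n)(0).
\]
By \eqref{origin} and \eqref{decay}, the right side is $\lesssim w_nt_n+\bar w_n\varrho_n\lesssim\bar w_nt_n+\bar w_n^2|z_n|$. So Lemma \ref{gronwall} applies with $\lambda_n=C\epsilon^{-p}\bar w_n$ and $\sigma^2\lesssim S(\theta)$. On the unit ball $|m_0-z_0|\lesssim t_0$ by Lemma \ref{kernel}(iii). Inserting these bounds in \eqref{recip} proves \eqref{asymp}.

The reality of $V$ was used only in \eqref{CT}, which also holds when $|\Im V|\le a\epsilon$. Let $V\in\B$ and $n'>n$. The quantity $\tilde A_{n'}$ for the potential $V_n+\zeta(V_{n'}-V_n)$ is analytic in the disc $|\zeta|<a\epsilon/\|V-V_n\|_\B$, and it is bounded there uniformly in $n,n',\theta$. By the Schwarz lemma, $|\tilde A_{n'}-\tilde A_n|\le C(f,k,V)\|V-V_n\|_\B$ for large $n$. This proves the convergence.

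We turn to the spectrum. Fix $I=[a,b]$ and an integer $m\ge1$. Following \cite{killip,sparse}, take an isosceles triangle in the upper half-plane with base $I$, height at most $1$, and base angles less than $\pi/(p+2)$. Let $\omega$ be its harmonic measure at an interior point $k_0$. Then $(\Im k)^{-p}$ is $\omega$-integrable over the two upper sides. On $I$ the density of $\omega$ is bounded, and it is locally bounded below away from the endpoints.

Exponentials with different frequencies are linearly independent. So there are $f_1,\dots,f_m$ supported in the unit ball for which $\det[A^0(f_i,k_0,\theta_j)]$ is not identically zero on $\Sigma^m$. Being real analytic, this determinant is nonzero almost everywhere. Removing finitely many layers does not change the a.c. part of $H$ up to unitary equivalence, by Birman's theorem \cite[Theorem XI.10]{rs3}. As more layers are removed, $S(\theta)$ tends to zero wherever it is finite. In view of \eqref{asymp}, we may therefore assume that on a set $\Omega\subset\Sigma^m$ of positive measure
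\[
S(\theta_j)\le1,\qquad|\det[\tilde A^\pm_n(f_i,k_0,\theta_j)]|\ge c>0\quad\text{for all }n .
\]
Here the signs refer to the two potentials $\pm V$.

Put $D_n^\pm(k)=\det[A_{\pm V_n}(f_i,k,\theta_j)]$. The WKB factors of $V$ and $-V$ are reciprocal, so they cancel in $D_n^+D_n^-$. On $\Omega$ we thus have $|D_n^+D_n^-(k_0)|\ge c^2$ and $\log|D_n^+D_n^-|\le C(\Im k)^{-p}$ in the triangle. Subharmonicity gives
\[
\int_I\log|D_n^+D_n^-|\,d\omega\ge-C,
\]
with $C$ independent of $n$ and of the point of $\Omega$. Let $X_n^\pm(k)$ be the density of the matrix spectral measure of $f_1,\dots,f_m$ for $H_{\pm V_n}$. By \eqref{density} and the Gram identity,
\[
\int_{\Sigma^m}|D_n^\pm|^2=m!\,(\pi/2k^2)^m\det X_n^\pm .
\]
Averaging over $\Omega$ and using the inequalities of Jensen and Cauchy--Schwarz, we obtain
\[
\int_I(\log\det X_n^++\log\det X_n^-)\,d\omega\ge-C .
\]
The positive parts of these logarithms are at most $\operatorname{tr}X_n^\pm$, whose integrals are bounded. Hence $\int_{I'}\log^-\det X_n^+\,dk\le C(I')$ for every compact interval $I'\subset(a,b)$.

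It remains to use semicontinuity of the entropy, as in \cite{ks}. The function $\log^-\det$ is convex on nonnegative matrices. So the last bound persists when $X_n^+$ is convolved with a continuous approximate identity of small width. The spectral measures of $H_{V_n}$ converge weakly to that of $H$. Let $n\to\infty$, and then let the width tend to zero, using Fatou's lemma each time. We find that the density $X$ of the a.c. part for $H$ satisfies $\det X>0$ a.e. on $I$. So the multiplicity is at least $m$ there. This proves Theorem \ref{wkb}. For $V\in\B$ the essential spectrum is $[0,\infty)$ by Weyl's theorem, and Theorem \ref{main}(a) follows.
\end{proof}

We now show that \eqref{L} is necessary. A lens followed by a reflector is also the scheme of \cite{by}, but here both must be made of thin layers of small total $\ell^2$ norm. One arbitrarily weak layer can reflect strongly in a narrow window of frequencies. This is the guided-mode resonance of periodic slabs, see \cite{st,zm}. If \eqref{L} fails, groups of nearby layers act as lenses of negligible cost. A long chain of such lenses sends each frequency to its own set of directions, and a single layer tuned to that frequency in those directions then sends a fixed part of the wave back.

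\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
The auxiliary notation of the previous proof is no longer in force. Fix $a>0$ and put
\[
b=5a/4,\quad I=[a,b],\quad J=[a,3a/2],\quad\Pi=\{\tau+i\epsilon:\tau\in I,\ 0\le\epsilon\le1\}.
\]
Fix a real compactly supported $f\in L^2$ and drop it from the notation. The circle $\T=\R/2\pi\mathbb Z$ carries the normalized measure. Let $\vartheta=\arccos\theta_1$ be the polar angle on $\Sigma$. Away from the poles $\Delta_\Sigma F(\vartheta)=F''+(d-2)\cot\vartheta\,F'$. By the Riemann--Lebesgue lemma, for continuous $F$,
\begin{equation}\label{average}
\int_\Sigma F(\theta,\omega\vartheta)\,d\theta\to\int_\Sigma\int_\T F(\theta,y)\,dy\,d\theta\qquad(\omega\to\infty).
\end{equation}

We begin with a flat grating. Let $s_0=\min(1,1/b)$, $v>0$, $\gamma\in J$. On $\R\times\T$ define
\[
U(s,y)=v\one_{(0,s_0)}(s)(\cos y-1),\qquad L_\gamma=-\partial_s^2-\gamma^2\partial_y^2+U ,
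\]
and for $k\in\Pi$ with $\Im k>0$ put
\[
\rho(k,\gamma)=\iint e^{iks}\bigl[U-U(L_\gamma-k^2)^{-1}U\bigr]e^{iks}\,ds\,dy .
\]

\begin{lemma}\label{grating}
For all sufficiently small $v>0$, the function $\rho$ extends continuously to $\Pi\times J$, and $\max_{\gamma\in J}|\rho(k,\gamma)|\ge a$ for every $k\in I$.
\end{lemma}

\begin{proof}
We work with functions in $L^2((0,s_0)\times\T)$ that are even in $y$. On the mode $\cos jy$ the free resolvent has kernel $e^{-\kappa_j|s-s'|}/2\kappa_j$, where $\kappa_j^2=j^2\gamma^2-k^2$, $\Re\kappa_j\ge0$, $\Im\kappa_j\le0$. Only $\kappa_1$ can vanish on $\Pi\times J$. So the free resolvent equals $B+(2\kappa_1)^{-1}(\cdot,\phi)\phi$, where $\phi=\sqrt2\cos y$ and $B$ is norm continuous on $\Pi\times J$. For small $v$ let $T=U(1+BU)^{-1}=U-UBU+O(v^3)$. The formula for a rank one perturbation gives
\[
\rho=\iint e^{iks}Te^{iks}-\frac1D\,(Te^{iks},\phi)\iint e^{iks}T\phi,\qquad D=2\kappa_1+(T\phi,\phi).
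\]
If $\Im k>0$, then $D\ne0$. Otherwise the free resolvent applied to $T\phi$ would be an eigenfunction of $L_\gamma$ with a non-real eigenvalue.

Let $k$ be real and put $e=\int_0^{s_0}e^{iks}ds$, so that $|e|\ge s_0/2$. We have $(U\phi,\phi)=-vs_0$, and the zero mode of $U\phi$ is $v/\sqrt2$. The kernel of $B$ has imaginary part $\cos k(s-s')/2k$ on the zero mode, $O(|\Im\kappa_1|)$ on the first mode, and $0$ on the others. Hence
\[
\Re D=2\Re\kappa_1-vs_0+O(v^2),\qquad
\Im D=(2+O(v^2))\Im\kappa_1-\frac{v^2|e|^2}{4k}+O(v^3)<0 .
\]
So $D$ never vanishes, and $\rho$ is continuous. As $\gamma$ grows from $k$ to $3a/2$, the number $\kappa_1$ is real and $\Re D$ changes sign. Where $\Re D=0$, we have $|D|=v^2|e|^2/4k+O(v^3)$. Each of the two factors multiplying $1/D$ equals $ve/\sqrt2+O(v^2)$. At that point $|\rho|=2k+O(v)\ge a$.
\end{proof}

Fix such a $v$. For $\varphi\in C_c^\infty(a,b)$ and $F\in L^2(I)$ define
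\[
\M_\varphi(F)=\max_{\gamma\in J}\Bigl|\int_I\varphi(k)\,k\,\rho(k,\gamma)F(k)^2\,dk\Bigr| .
\]
The next lemma says that this quantity measures the echo one layer can produce.

\begin{lemma}\label{mirror}
Let $V$ be finite and $\varphi\in C_c^\infty(a,b)$. There are real potentials $M_n$ on $\Sigma_n$ with $|M_n|\le2v$ such that
\[
\liminf_{n\to\infty}\Bigl|\int\varphi(k)e^{-2ikR_n}d\mu_{V+M_n}\Bigr|\ge\frac1{8\pi}\int_\Sigma\M_\varphi(A_V(\cdot,\theta))\,d\theta .
\]
\end{lemma}

\begin{proof}
The amplitude is continuous. So we can split $\Sigma$, up to a null set, into finitely many small open sets $\Omega_j$ and choose $\gamma_j\in J$ so that the numbers
\[
\zeta_j=\int_{\Omega_j}\int_I\varphi\,k\,\rho(k,\gamma_j)A_V^2\,dk\,d\theta
\]
satisfy $\sum|\zeta_j|\ge\frac12\int_\Sigma\M_\varphi$. Selecting by the sign of $\Re\zeta_j$ or of $\Im\zeta_j$, we keep a subfamily with $|\sum\zeta_j|\ge\frac18\int_\Sigma\M_\varphi$. With $s=r-R_n$ and sums over this subfamily, put
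\[
M_n=\sum_j\one_{\Omega_j}(\theta)\,U(s,\gamma_jR_n\vartheta),\qquad
Q(k)=\sum_j\rho(k,\gamma_j)\int_{\Omega_j}A_V(k,\theta)^2d\theta .
\]
Let $u=(H_V-k^2)^{-1}f$, $\mathcal R_n=(H_{V+M_n}-k^2)^{-1}$, $\Phi=\int fu$ and $\Phi_n=\int f\mathcal R_nf$. The resolvent identity gives
\begin{equation}\label{echo}
e^{-2ikR_n}(\Phi_n-\Phi)=-e^{-2ikR_n}\int u\,(M_n-M_n\mathcal R_nM_n)\,u\,dx .
\end{equation}
On $\Sigma_n$ we have $e^{-ikR_n}u=r^{-\nu}e^{iks}(A_V+o(1))$, uniformly for $k\in\Pi$. So \eqref{echo} is bounded by $C/\epsilon$.

We claim that \eqref{echo} tends to $-Q(k)$ for each fixed $k$ with $\epsilon>0$. The operators $\mathcal R_n$ are uniformly bounded. By linearity and density, we may therefore replace $A_V$ in the right-hand copy of $u$ by a smooth function $g(\theta)$ supported in one $\Omega_j$ away from the poles. For a function $Y$ on $\R\times\T$ with bounded support, let $\iota_nY=r^{-\nu}g(\theta)Y(s,\gamma_jR_n\vartheta)$. For large $n$ we have $\|\iota_nY\|_2\le C_g\|Y\|_2$. If $Y\in C_c^\infty$, polar coordinates give
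\[
(H_{V+M_n}-k^2)\iota_nY=\iota_n(L_{\gamma_j}-k^2)Y+O(R_n^{-1})\quad\text{in }L^2 .
\]
Take $Y$ close to $(L_{\gamma_j}-k^2)^{-1}(Ue^{iks})$ in $H^2$. For large $n$, the function $\mathcal R_nM_n(r^{-\nu}e^{iks}g)$ is then as close to $\iota_nY$ in $L^2$ as we wish. By \eqref{average}, the bilinear form in \eqref{echo} tends to $\rho(k,\gamma_j)\int A_Vg\,d\theta$. This proves the claim.

Let $F$ be continuous on $\Pi$ and analytic inside. Apply Stokes' formula to $(\varphi(\tau)+i\epsilon\varphi'(\tau))\chi(\epsilon)kF(k)$, where the cutoff $\chi$ equals $1$ near $0$ and $0$ near $1$. This gives
\[
\Bigl|\int_I\varphi\,kF\,dk\Bigr|\le C_\varphi\iint_\Pi\epsilon|F|\,d\tau\,d\epsilon .
\]
Both $e^{-2ikR_n}(\Phi_n-\Phi)+Q$ and $e^{2ikR_n}\Phi_n$ are $O(1/\epsilon)$ and tend to zero inside $\Pi$. By dominated convergence, their integrals over $I$ against $\varphi k$ and $\bar\varphi k$ tend to zero. Also $\int_I\varphi ke^{-2ikR_n}\Phi\,dk\to0$ by the Riemann--Lebesgue lemma. Since $d\mu_{V+M_n}=(\pi i)^{-1}k(\Phi_n-\bar\Phi_n)\,dk$, we conclude that
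\[
\int\varphi e^{-2ikR_n}d\mu_{V+M_n}\to\frac i\pi\int_I\varphi kQ\,dk=\frac i\pi\sum\zeta_j .\qedhere
\]
\end{proof}

Next we build a lens. This is the only place where the failure of \eqref{L} is used. For $k\in I$, $y\in\T$ and $\lambda\ge0$ let
\[
\psi_\lambda(k,y)=\exp\Bigl(\frac{ia}k\partial_y^2\Bigr)\exp\Bigl(\frac{\lambda\cos y}{2ik}\Bigr).
\]

\begin{lemma}\label{lens}
Let $V$ be finite and $\lambda,\delta>0$. There are arbitrarily large $\omega$ for which some finite $W$ with $\|W\|_\B<\delta$ satisfies
\[
\|A_{V+W}(k,\theta)-A_V(k,\theta)\psi_\lambda(k,\omega\vartheta)\|_{L^2(I\times\Sigma)}<\delta .
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(0,\pi)$ with $0\le\chi\le1$. We take $\chi=1$ outside so small a set that replacing $\psi_\lambda$ by $\psi_{\lambda\chi(\vartheta)}$ changes the norm in the statement by less than $\delta/2$, for all $\omega$.

We need a radial profile that hardly reflects. Fix a real $w_0\in C_c^\infty(0,1)$ with integral $1$. For an integer $l\ge1$ put
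\[
Q(\zeta)=(1+\zeta^2/4b^2)^l,\qquad w=Q(\partial)w_0,\qquad q(k)=\frac{(1-k^2/b^2)^l}{2ik}.
\]
The polynomial $Q(\zeta)+q(k)\zeta$ vanishes at $\zeta=-2ik$, so it equals $(\zeta+2ik)Q_k(\zeta)$. The function $g_k=Q_k(\partial)w_0\in C_c^\infty(0,1)$ satisfies
\begin{equation}\label{profile}
g_k'+2ikg_k=w+q(k)w_0',\qquad\int g_k=\frac1{2ik}.
\end{equation}
Note that $\|q\|_{C^1(I)}\to0$ as $l\to\infty$.

Since \eqref{L} fails, the pigeonhole principle shows that for any $N$ and $\eta>0$ there are arbitrarily large $R$ such that $\{R\le|x|\le(1+\eta)R\}$ contains $N$ layers. Call their radii $r_1,\dots,r_N$, and write $[g](r)=N^{-1}\sum_jg(r-r_j)$. Set
\begin{gather*}
\omega=\sqrt{2aR},\qquad\phi=\lambda\chi(\vartheta)\cos y,\qquad P=\int_0^r[g_k],\qquad Y=e^{P\phi},\\
t=2a(1-R/r),\qquad\U=\exp\Bigl(\frac{it}{2k}\partial_y^2\Bigr),\qquad\Psi=\U Y,\qquad W=[w]\phi .
\end{gather*}
All these functions are finally evaluated at $y=\omega\vartheta$. Then $\|W\|_\B\le\lambda\|w\|_\infty N^{-1/2}$. The function $\Psi$ equals $1$ for $r\le R$ and near the poles, and it tends to $\psi_{\lambda\chi}$ as $r\to\infty$. By \eqref{profile}, $P$ differs by $O_l(1/N)$ in $C^1(I)$ from one of the functions $j/(2ikN)$, $0\le j\le N$. For large $N$, therefore, $P$ and $\partial_kP$ are bounded independently of $l$.

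Write $u=(H_V-k^2)^{-1}f=r^{-\nu}e^{ikr}Z$. The formula $u=G_k*(f-Vu)$ shows that $Z$, $\nabla_\Sigma Z$, $r^2Z_r$ and their $k$-derivatives are bounded for large $r$. For large $R$,
\begin{gather*}
(H_{V+W}-k^2)(u\Psi)=f+r^{-\nu}e^{ikr}E,\\
E=Z\,\mathcal L\Psi-2Z_r\Psi_r-2r^{-2}\nabla_\Sigma Z\cdot\nabla_\Sigma\Psi,
\end{gather*}
where $\mathcal L=-\partial_r^2-2ik\partial_r-r^{-2}\Delta_\Sigma+W$. We have $t'=\omega^2/r^2$, so the part of $-2ik\Psi_r$ that comes from $\U$ cancels the leading part $-\omega^2r^{-2}\partial_y^2\Psi$ of $-r^{-2}\Delta_\Sigma\Psi$. Using \eqref{profile}, we get for $r\ge R$
\begin{align*}
\mathcal L\Psi={}&-q[w_0']\,\U(\phi Y)+[w]\bigl(\phi\,\U Y-\U(\phi Y)\bigr)-[g_k]^2\,\U(\phi^2Y)\\
&+O(t'[g_k])+O(\omega r^{-2}).
\end{align*}
The operator $\U$ is unitary on the Sobolev spaces of $\T$. On the $N$ layers $t\le2a\eta$, so the commutator in the second term is $O(\eta)$. All these bounds hold also for the first derivative in $k$. The last two terms of $E$ are $O_l(\omega r^{-2})$. Consequently
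\begin{equation}\label{error}
\sum_j\ \sup_{j\le r<j+1,\ \theta,\ k\in I}(|E|+|\partial_kE|)\le C\|q\|_{C^1(I)}+C_l\bigl(\eta+N^{-1}+R^{-1/2}\bigr),
\end{equation}
where $C$ does not depend on $l$, and neither constant depends on $N,\eta,R$.

Let $e_j(k)=\one_{\{j\le r<j+1\}}r^{-\nu}e^{ik(r-j)}E$. The solution $u\Psi$ is outgoing, so
\[
A_V\psi_{\lambda\chi}=A_{V+W}+\sum_je^{ikj}A_{V+W}(e_j(k),k,\cdot).
\]
By \eqref{density}, $\|A_{V+W}(e,\cdot,\cdot)\|_{L^2(I\times\Sigma)}\le C\|e\|_2$ for any fixed $e$, with $C$ depending only on $a$. Write $e_j(k)=e_j(a)+\int_a^ke_j'$ and apply Minkowski's inequality. The sum over $j$ is then bounded in $L^2(I\times\Sigma)$ by a constant times \eqref{error}. It remains to choose $l$, then $N$ and $\eta$, and then $R$.
\end{proof}

A chain of weak lenses makes the echo large.

\begin{lemma}\label{sort}
There is $c>0$, depending only on $a$ and not on $v$, with the following property. Let $V$ be finite, $\delta>0$, and $\varphi_0\in C_c^\infty(a,b)$ nonnegative. Then there are a finite $W$ with $\|W\|_\B<\delta$ and $\varphi\in C_c^\infty(a,b)$ with $|\varphi|=\varphi_0$ such that
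\[
\int_\Sigma\M_\varphi(A_{V+W}(\cdot,\theta))\,d\theta\ge c\int\varphi_0\,d\mu_V-\delta .
\]
\end{lemma}

\begin{proof}
Let $y_1,y_2,\dots$ be independent and uniform on $\T$. For given $\varphi$ and $\lambda$ put
\[
\M^j(F)=\mathbb E\,\M_\varphi\Bigl(F\prod_{i\le j}\psi_\lambda(\cdot,y_i)\Bigr).
\]
Clearly $|\M^j(F)-\M^j(F')|\le C_j\|F-F'\|\,\|F+F'\|$, with norms in $L^2(I)$. By Lemma \ref{lens} and \eqref{average}, every finite $V'$ has an arbitrarily small finite perturbation $W'$ for which $\int_\Sigma\M^{j-1}(A_{V'+W'})$ is arbitrarily close to $\int_\Sigma\M^j(A_{V'})$. Apply this successively with $j=m,m-1,\dots,1$. We see that it suffices to find $\varphi,\lambda,m$ with
\begin{equation}\label{goal}
\int_\Sigma\M^m(A_V(\cdot,\theta))\,d\theta>c\int\varphi_0\,d\mu_V-\delta .
\end{equation}

Let
\[
h(k)=h_1+ih_2=\frac{e^{-ia/k}}{2\sqrt2\,ik},\qquad h_1=-\frac{\sin(a/k)}{2\sqrt2\,k}.
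\]
Note that $h_1'>0$ on $I$. Expansion in $\lambda$ gives, uniformly in $k$ and $y$,
\[
\log\psi_\lambda=\sqrt2\,\lambda h\cos y+\lambda^2\bigl(-hh_1+h_3\cos2y\bigr)+O(\lambda^3),
\]
with a smooth function $h_3(k)$. Indeed, the mean of the second order term is $-\frac12|h|^2-\frac12h^2=-hh_1$. Take $\lambda=\sigma/\sqrt m$ and let $m\to\infty$. By the central limit theorem, $\prod_{i\le m}\psi_\lambda(\cdot,y_i)$ converges in law in $C(I)$ to $\exp(\sigma h\xi-\sigma^2hh_1)$, where $\xi$ is a standard Gaussian variable. Since $\M_\varphi$ is continuous and nonnegative,
\[
\liminf_{m\to\infty}\M^m(F)\ge\frac1{\sqrt{2\pi}}\int_\R\M_\varphi\bigl(Fe^{\sigma h\xi-\sigma^2hh_1}\bigr)e^{-\xi^2/2}d\xi .
\]
Choose $\varphi=\varphi_0e^{i\sigma^2\Theta}$, where $\Theta$ is real and $\Theta'=2(h_2h_1'-h_1h_2')$. Keep only the values $\xi=2\sigma h_1(k')$ with $k'\in I$. The right side is then at least
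\begin{equation}\label{laplace}
\int_I\frac{2h_1'(k')}{\sqrt{2\pi}}\max_{\gamma\in J}\Bigl|\sigma\int_I\varphi_0\,k\,\rho(k,\gamma)F^2e^{-\sigma^2\Lambda(k,k')}dk\Bigr|\,dk',
\end{equation}
where $\Lambda=2h(k)h_1(k)-4h(k)h_1(k')+2h_1(k')^2-i\Theta(k)$. By the choice of $\Theta$,
\[
\Re\Lambda=2(h_1(k)-h_1(k'))^2,\qquad\partial_k\Lambda=4h'(k)(h_1(k)-h_1(k')).
\]
Let $F$ be continuous. Substitute $k=k'+t/\sigma$ and let $\sigma\to\infty$. By dominated convergence, for each $\gamma$ and $k'\in(a,b)$ the modulus in \eqref{laplace} tends to
\[
\varphi_0(k')\,k'\,|\rho(k',\gamma)|\,|F(k')|^2\Bigl(\frac\pi{2h_1'(k')|h'(k')|}\Bigr)^{1/2}.
\]
By Lemma \ref{grating} and Fatou's lemma, the lower limit of \eqref{laplace} is at least
\[
a\int_I(h_1'/|h'|)^{1/2}\varphi_0\,k\,|F|^2dk .
\]
Now put $F=A_V(\cdot,\theta)$, integrate over $\theta$ using Fatou's lemma again, and recall \eqref{density}. We get \eqref{goal} by taking first $\sigma$ and then $m$ large.
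\end{proof}

We finish with a category argument in the spirit of \cite{wonder}. Let $c'=c/8\pi$, and fix $\varphi_0\in C_c^\infty(a,b)$ with $0\le\varphi_0\le1$. Let $\mathcal O_j$ be the set of $V\in\B$ for which there is a continuous $\varphi_j$ with $|\varphi_j|\le\varphi_0$ and
\[
\max_{0\le l\le j}\Bigl|\int_I\varphi_jk^l\,dk\Bigr|<\frac1j,\qquad
\Bigl|\int\varphi_j\,d\mu_V\Bigr|>c'\int\varphi_0\,d\mu_V-\frac1j .
\]
The spectral measure $\mu_V$ depends weakly continuously on $V\in\B$, so $\mathcal O_j$ is open.

The set $\mathcal O_j$ is also dense. Finite potentials are dense in $\B$, so let $V$ be finite. Take $v$ and $\delta$ small. Apply Lemma \ref{sort} to $V$, and then Lemma \ref{mirror} to $V+W$. For large $n$ the function $\varphi_j=\varphi e^{-2ikR_n}$ has small moments, and it shows that $V+W+M_n\in\mathcal O_j$. Moreover $\|W+M_n\|_\B<\delta+2v$.

Let $V\in\bigcap_j\mathcal O_j$. The functions $\varphi_j$ tend to zero in the weak-$*$ topology of $L^\infty(I)$, so their integrals against the a.c. part of $\mu_V$ tend to zero. Hence the singular part $\mu_V^s$ satisfies
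\[
\int\varphi_0\,d\mu_V^s\ge c'\int\varphi_0\,d\mu_V .
\]
By Baire's theorem, there is a dense $G_\delta$ set of $V$ for which this holds simultaneously for all rational $a>0$, a countable uniformly dense family of $\varphi_0$, and a countable family of $f$ that is total in $L^2$. For such $V$ we have $\mu_V^s\ge c'\mu_V$ on $(a,b)$. Evaluating this on a set that carries the a.c. part and is null for $\mu_V^s$, we see that the a.c. part vanishes on $(a,b)$. The negative spectrum is discrete. So every $f$ in the total family has a singular spectral measure, and $\sigma_{ac}(H)=\emptyset$.
\end{proof}

The reason for the threshold can be read from Lemma \ref{lens}. Spreading a phase shift of size $\lambda$ over $N$ nearby layers costs only $\lambda^2/N$ in the squared $\ell^2$ norm. Under \eqref{L} the number $N$ is bounded, and the cost of a lens controls its effect. Without \eqref{L} it does not.

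{\bf Remark.} Two questions raised in \cite{sparse} are not answered here: whether the positive spectrum is purely a.c. for very sparse radii, and what replaces the WKB factor at real $k$. Lemma \ref{grating} shows one obstacle, since at real $k$ an arbitrarily weak layer need not be a small perturbation. We also do not identify the type of the singular spectrum in Theorem \ref{main}(b).

\end{document}
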